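# The inviscid limit of the Benjamin–Ono–Burgers equation in every subcritical Sobolev space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that solutions of the Benjamin–Ono–Burgers equation converge to those of the Benjamin–Ono equation in $C([0,T];H^s)$ as the viscosity vanishes. This holds for every $s>-1/2$, for data of any size, on the line and on the circle. In weaker norms the convergence has an algebraic rate, uniformly on bounded sets of data. The range of $s$ is sharp.

## 1. Introduction

Let $\mathbb K=\mathbb R$ or $\mathbb T=\mathbb R/\mathbb Z$, and let $D=-i\partial_x$. We study real solutions of

$$\partial_tq=X(q)+\varepsilon q'',\qquad X(q):=\partial_x(|D|q-q^2). \tag{1.1}$$

The substitution $q(t,x)=\frac12u(t,-x)$ turns $u_t+\mathcal Hu_{xx}-\varepsilon u_{xx}=uu_x$ into (1.1). Other periods follow by scaling. For $\varepsilon=0$, (1.1) is the Benjamin–Ono equation (BO).

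We use the following well-posedness statement.

**(WP)** *Fix $\varepsilon\ge0$ and $s>-1/2$. Data in $H^\infty$ give unique global $H^\infty$ solutions. For every $T$, the solution map extends continuously to $S_\varepsilon:H^s\to C([0,T];H^s)$.*

For $\varepsilon=0$ this is due to Gérard–Kappeler–Topalov [GKT] on $\mathbb T$ and to Killip–Laurens–Vişan [KLV] in both geometries. For $\varepsilon>0$ it is standard parabolic theory, with constants depending on $\varepsilon$; see [O] and [M, §1].

### Previous results

Guo, Peng, Wang and Wang [GPWW] proved the inviscid limit in $H^s(\mathbb R)$ for $s\ge1$. Molinet [M] proved it in $H^{1/2}(\mathbb R)$ and $H^{1/2}(\mathbb T)$. Chen, Guo and Han [CGH] treated small data in a subspace $\widetilde H^s(\mathbb R)\subset H^s(\mathbb R)$, $s\geq0$, defined by an additional low-frequency condition. I know of no result for general $L^2$ data, or for any $s<0$.

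Molinet's proof identifies the limit by uniqueness of distributional solutions. This is unavailable for $s<0$, where $q^2$ is undefined. Perturbations of BO have been studied at negative regularity in [CFLOP] and, on $\mathbb T$, in [GL], but those perturbations have order at most zero.

### New results

**Theorem 1.** *Let $\mathbb K\in\{\mathbb R,\mathbb T\}$ and $s>-1/2$.*

*(a) For every $M$, the norm $\|S_\varepsilon(t)q_0\|_{H^s}$ is bounded uniformly over $\varepsilon\ge0$, $t\ge0$ and $\|q_0\|_{H^s}\le M$.*

*(b) If $\varepsilon_j\to0^+$ and $q_j\to q_0$ in $H^s$, then for every $T>0$,*
$$S_{\varepsilon_j}q_j\to S_0q_0\quad\text{in }C([0,T];H^s).$$

*(c) For every $r<s$ there is $\gamma=\gamma(r,s)>0$ such that, for $0<\varepsilon\le1$, $t\ge0$ and $\|q_0\|_{H^s}\le M$,*
$$\|S_\varepsilon(t)q_0-S_0(t)q_0\|_{H^r}\le C(r,s,M)\,(1+t)\,\varepsilon^\gamma .$$

For $-1/2<r<s<0$ we obtain $\gamma=(s-r)^3/18$. This exponent is not claimed to be optimal.

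**Theorem 2.** *Let $\mathbb K\in\{\mathbb R,\mathbb T\}$ and $s\le-1/2$. There are $\varepsilon_j\to0^+$ and $q_j\in H^\infty$, convergent in $H^s$, such that $S_{\varepsilon_j}q_j$ does not converge in $C([0,1];H^s)$.*

Theorem 1 uses no result on (1.1) other than (WP). Theorem 2 also uses [GKT] and, for $H^{-1/2}(\mathbb R)$ only, the preprint [GGM].

### Method

If a $C^2$ map $\mathcal N$ commutes with translations, then differentiating $\mathcal N(q(\cdot+y))$ twice in $y$ gives

$$d\mathcal N(q)[q'']=\mathcal N(q)''-d^2\mathcal N(q)[q',q']. \tag{1.2}$$

For a translation-invariant scalar functional the term $\mathcal N(q)''$ is absent. This has two consequences.

First, the generating function $\beta_\kappa$ of the BO conservation laws is convex, so it is an exact Lyapunov functional for (1.1). This gives a uniform bound on $\varepsilon\int\|q'\|_{H^s}^2dt$.

Second, when we compose the viscous solution with a regularized flow commuting with BO, the main viscous error is quadratic in $q'$. It is therefore controlled by that dissipation bound.

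Several tools are borrowed. The use of $\beta_\kappa$ for low-regularity bounds comes from Talbut [T] and [KLV]. The regularized flows, their Lax pair and the gauge $m_\kappa$ follow [KLV]. The commutator computation in Lemma 7 is the one behind Gérard's explicit formula [G] and its extension to the hierarchy in [KLV]. For $s\ge0$ we pass from weak to strong convergence by an energy inequality, as in [M]. We prove all the identities we need.

## 2. The Lax operator

We use the unitary Fourier transform, and $\langle f,g\rangle=\int f\bar g$. For $\kappa\ge1$ put
$$\|f\|_{r,\kappa}=\|(|D|+\kappa)^rf\|_{L^2},\qquad \|f\|_r=\|f\|_{r,1}.$$
Let $\Pi$ be the projection onto frequencies $\xi\ge0$. Write $H^r_+=\Pi H^r$, $q_+=\Pi q$ and $T_bf=\Pi(bf)$. Set $\mu(q)=\int q$ on $\mathbb T$, and $\mu(q)=0$ on $\mathbb R$.

If $a+b\ge0$, $c\le\min(a,b)$ and $d:=a+b-c>1/2$, then

$$\|fg\|_{c,\kappa}\lesssim\kappa^{1/2-d}\|f\|_{a,\kappa}\|g\|_{b,\kappa}. \tag{2.1}$$

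Indeed, in the dual trilinear form the two largest frequencies are comparable. The weight is therefore $O((|\xi_{\min}|+\kappa)^{-d})$, and Cauchy–Schwarz gives (2.1).

For $f,g\in H^\infty_+$, the convolution defining $\widehat{fg}(\xi)$ involves only frequencies in $[0,\xi]$. Thus $|\widehat{fg}(\xi)|\lesssim(1+\xi)^4\|f\|_{-2}\|g\|_{-2}$, and

$$\|fg\|_{-5}\lesssim\|f\|_{-2}\|g\|_{-2}. \tag{2.2}$$

The Lax operator is $L=L_q=D-T_q$, acting on $L^2_+$. Let $-1/2<r<0$ and $p\in\{r,-1/2\}$. By (2.1),

$$\|hf\|_{p,\kappa}\lesssim\kappa^{-r-\frac12}\|h\|_{r,\kappa}\|f\|_{p+1,\kappa},\qquad \|gh\|_{p,\kappa}\lesssim\kappa^{-r-\frac12}\|g\|_{r+1,\kappa}\|h\|_{p,\kappa}. \tag{2.3}$$

For a small constant $c_r>0$ define the balls
$$\mathcal B_{r,\kappa}=\{q\in H^r\text{ real}:\ \|q\|_{r,\kappa}<c_r\kappa^{r+1/2}\},$$
which increase with $\kappa$. We call $\kappa$ *admissible* for $q$ if $q\in\mathcal B_{r,\kappa}$ for some such $r$.

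On $\mathcal B_{r,\kappa}$ we have $\|T_qf\|_{p,\kappa}\le\frac12\|f\|_{p+1,\kappa}$. By a Neumann series, $R_\kappa=(L+\kappa)^{-1}$ exists, depends analytically on $q$, and satisfies

$$\|R_\kappa f\|_{p+1,\kappa}\le2\|f\|_{p,\kappa},\qquad \tfrac23\|f\|^2_{-1/2,\kappa}\le\langle R_\kappa f,f\rangle\le2\|f\|^2_{-1/2,\kappa}. \tag{2.4}$$

If $q\in H^\infty$, then $R_\kappa$ preserves $H^\infty_+$ by elliptic regularity. Define
$$m_\kappa=R_\kappa q_+,\qquad \beta_\kappa=\langle m_\kappa,q_+\rangle,\qquad \rho_\kappa=|1+m_\kappa|^2-1 .$$

For real $h$ we have $\|\Pi h\|_{p,\kappa}\ge2^{-1/2}\|h\|_{p,\kappa}$. After decreasing $c_r$, (2.3) and (2.4) therefore give

$$\|\Pi((1+m_\kappa)h)\|_{p,\kappa}\ge\tfrac12\|h\|_{p,\kappa}. \tag{2.5}$$

Differentiating the resolvent in a real direction $h$ gives

$$dm_\kappa[h]=R_\kappa\Pi((1+m_\kappa)h),\qquad d\beta_\kappa[h]=\int\rho_\kappa h. \tag{2.6}$$

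Differentiating once more and using (2.4) and (2.5), we obtain convexity:

$$d^2\beta_\kappa[h,h]=2\big\langle R_\kappa\Pi((1+m_\kappa)h),\Pi((1+m_\kappa)h)\big\rangle\ge\tfrac13\|h\|_{-1/2,\kappa}^2 . \tag{2.7}$$

## 3. Algebraic identities

In this section $q\in H^\infty$ is real, and $\kappa,\nu$ are admissible. Write
$$m=m_\kappa,\quad n=m_\nu,\quad W=1+m,\quad V=1+n,\quad Y_\kappa(q)=\rho_\kappa'.$$
Let $w=1$ on $\mathbb R$. On $\mathbb T$ let $w=\int W$; integrating $(L+\kappa)m=q_+$ shows that $w=1+(\beta_\kappa+\mu(q))/\kappa$. The operator
$$Q=T_WT_{\bar W}-\kappa wR_\kappa$$
is bounded and self-adjoint on $L^2_+$.

**Lemma 3.** *We have*

$$dL[Y_\kappa]=i[Q,L],\qquad dn[Y_\kappa]=iQn,\qquad d\beta_\nu[Y_\kappa]=0, \tag{3.1}$$

$$(\kappa-\nu)\,dn[Y_\kappa]=W\,\partial_x\Pi(\bar WV)-V\,\partial_x\Pi(\bar WW). \tag{3.2}$$

*Proof.* Work in the algebra $\mathbb C+H^\infty$, setting $\Pi1=1$ on the line. Call elements of $\mathbb C+H^\infty_+$ holomorphic, and their conjugates antiholomorphic. If $g$ is antiholomorphic, then $\Pi(g\Pi f)=\Pi(gf)$.

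The operators $L+\kappa$ and $L+\nu$ are invertible on $\mathbb C+H^\infty_+$, and
$$(L+\kappa)W=\kappa,\qquad (L+\nu)V=\nu,\qquad \Pi\bar W=w,\qquad Q1=0 .$$
In particular $a:=(D-q+\kappa)W$ is antiholomorphic. The Leibniz rule gives

$$(L+\kappa)T_W=T_a+T_WD,\qquad T_{\bar W}(L+\kappa)=T_{\bar a}+DT_{\bar W}, \tag{3.3}$$

and also $a\bar W-\bar aW=D\rho_\kappa$. Hence
$$[L,Q]=T_aT_{\bar W}-T_WT_{\bar a}=T_{D\rho_\kappa}.$$
Since $dL[h]=-T_h$, this is the first identity in (3.1).

Next, (2.6) and $Q1=0$ give
$$dn[Y_\kappa]=iR_\nu[L+\nu,Q]V=iQV=iQn.$$
The third identity follows from the first two, because $\beta_\nu=\langle(L+\nu)n,n\rangle$.

For (3.2), apply the second identity in (3.3) to $V$ and to $W$:
$$\nu w+(\kappa-\nu)\Pi(\bar WV)=\bar aV+D\Pi(\bar WV),\qquad \kappa w=\bar aW+D\Pi(\bar WW).$$
Multiply these by $W$ and $V$ respectively, and subtract. Since $\kappa(\kappa-\nu)R_\kappa V=\kappa V-\nu W$, the result is
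$$(\kappa-\nu)QV=WD\Pi(\bar WV)-VD\Pi(\bar WW).\qquad\square$$

Define the regularized vector field
$$X_\kappa(q)=(\kappa-\nu)\big(q'-\kappa Y_\kappa(q)\big).$$

**Lemma 4.** *We have $d\beta_\nu[X]=0$. If $\mu(q)=0$, then with $u=\kappa m$ and $z=u-q_+=-Lm$,*

$$dn[X_\kappa-X]=-zn'+Vz'-\partial_x\Pi(\bar zn)-m\,\partial_x\Pi(\bar un)+V\partial_x\Pi(\bar um). \tag{3.4}$$

*Proof.* Fix $q$ and let $\kappa\to\infty$. The Neumann series in $H^k$ shows that $u\to q_+$ in every $H^k$. Since $\kappa(u-q_+)=-Lu$,
$$\kappa q'-\kappa^2Y_\kappa=\partial_x\big(Lu+\overline{Lu}-|u|^2\big)\longrightarrow\partial_x\big(Lq_++\overline{Lq_+}-|q_+|^2\big)=X(q)-\mu(q)q'.$$
The last equality uses $q=q_++\overline{q_+}-\mu(q)$. Thus $X_\kappa\to X-\mu(q)q'$ in every $H^k$. As $d\beta_\nu$ annihilates $q'$ and $Y_\kappa$, it annihilates $X$.

Expanding (3.2) and using $dn[q']=n'$ gives
$$dn[X_\kappa]=-\nu n'-un'+Vu'-\partial_x\Pi(\bar un)-m\,\partial_x\Pi(\bar un)+V\partial_x\Pi(\bar um).$$
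When $\mu(q)=0$, letting $\kappa\to\infty$ yields
$$dn[X]=-\nu n'-q_+n'+Vq_+'-\partial_x\Pi(\overline{q_+}\,n).$$
Subtracting proves (3.4). $\square$

## 4. Lyapunov functionals

Throughout Sections 4–6, fix
$$-\tfrac12<\sigma<s<0,\qquad\theta=s-\sigma,\qquad M\ge1 .$$
Implicit constants depend only on $\sigma,s,M$.

For $q\in\mathcal B_{s,\kappa}$ put $F_\kappa(q)=\int_\kappa^\infty\lambda^{2s}\beta_\lambda(q)\,d\lambda$. We have

$$\int_\kappa^\infty\frac{\lambda^{2s}}{|\xi|+\lambda}\,d\lambda\approx(|\xi|+\kappa)^{2s}. \tag{4.1}$$

So by (2.4) there is $C_1=C_1(s)\ge1$ with
$$C_1^{-1}\|q\|_{s,\kappa}^2\le F_\kappa(q)\le C_1\|q\|_{s,\kappa}^2.$$

Fix $\nu\ge1$ so large that $2C_1M\le\min(c_s,c_\sigma)\nu^{s+1/2}$, and set
$$\Omega=\{q\in H^\infty\cap\mathcal B_{s,\nu}:\ F_\nu(q)\le C_1M^2\}.$$
This set contains every real $q\in H^\infty$ with $\|q\|_s\le M$. Its elements satisfy $\|q\|_{s,\nu}\le C_1M$. They therefore lie within half the radius of both $\mathcal B_{s,\nu}$ and $\mathcal B_{\sigma,\nu}$.

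**Proposition 5.** *Let $q_0\in\Omega$, $\varepsilon\ge0$ and $q(t)=S_\varepsilon(t)q_0$. Then $q(t)\in\Omega$ for all $t\ge0$, and*

$$\|q(t)\|_{s,\kappa}\le C_1\|q_0\|_{s,\kappa}\quad(\kappa\ge\nu), \tag{4.2}$$

$$\varepsilon\int_0^\infty\|q'\|_s^2\,dt\lesssim1,\qquad \varepsilon\int_0^T\|q'\|_\sigma^2\,dt\lesssim(\varepsilon T)^\theta. \tag{4.3}$$

*Proof.* As long as $q(t)\in\mathcal B_{s,\nu}$, Lemma 4, (1.2) and (2.7) give, for every $\lambda\ge\nu$,
$$\frac d{dt}\beta_\lambda(q)=-\varepsilon\,d^2\beta_\lambda[q',q']\le-\frac\varepsilon3\|q'\|^2_{-1/2,\lambda}.$$
Integrate in time, and then against $\lambda^{2s}d\lambda$. By (4.1),
$$F_\kappa(q(t))+c\,\varepsilon\int_0^t\|q'\|^2_{s,\kappa}\,dt'\le F_\kappa(q_0)\qquad(\kappa\ge\nu).$$
By continuity, $q(t)$ never leaves $\Omega$. This proves (4.2) and the first bound in (4.3). The second follows from Hölder's inequality and
$$\|q'\|_\sigma\le\|q'\|_s^{1-\theta}\|q'\|_{s-1}^\theta\lesssim\|q'\|_s^{1-\theta}.\qquad\square$$

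## 5. The regularized flows

Let $\kappa\ge2\nu$, and keep the notation of Section 3.

**Lemma 6.** *If $q\in\Omega$ and $\mu(q)=0$, then $\|dn[X_\kappa-X]\|_{-5}\lesssim\kappa^{-\theta}$.*

*Proof.* By (2.4), $\|n\|_{\sigma+1}\lesssim1$ and
$$\|m\|_{\sigma+1}\le\kappa^{-\theta}\|m\|_{s+1,\kappa}\lesssim\kappa^{-\theta}.$$
By (2.1), multiplication maps $H^\sigma\times H^{\sigma+1}$ to $H^\sigma$. Hence $\|z\|_\sigma=\|Lm\|_\sigma\lesssim\kappa^{-\theta}$ and $\|u\|_\sigma\lesssim1$. It follows that
$$\|\bar zn\|_\sigma+\|\bar um\|_\sigma\lesssim\kappa^{-\theta},\qquad\|\bar un\|_\sigma\lesssim1.$$
Write $V=1+n$ in (3.4). All the remaining products are between elements of $H^\infty_+$. Since $\sigma-1>-2$, estimate (2.2) finishes the proof. $\square$

### Construction of the flows

Since $H^{\sigma+1}$ is an algebra, $Y_\kappa:\mathcal B_{\sigma,\nu}\to H^\sigma$ is smooth, bounded and Lipschitz. Its local flow $\Psi_\tau$ is smooth, commutes with translations, and preserves $\mu$.

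A function belongs to $H^\infty$ exactly when its translates form a smooth curve in $H^\sigma$. So $H^\infty$ data give trajectories that are smooth in $H^\infty$. By (3.1), these trajectories conserve $\beta_\lambda$ for all $\lambda\ge\nu$. Trajectories starting in $\Omega$ therefore stay in $\Omega$ and are global.

Differentiate the identity $\int\rho_\kappa X=0$ of Lemma 4 with respect to $q$, and use the symmetry of $d^2\beta_\kappa$. This gives $d\rho_\kappa[X]=(|D|-2q)\rho_\kappa'$, and hence $dY_\kappa[X]=dX[Y_\kappa]$. Thus $X(\Psi_\tau q)$ solves the linearized equation along $\Psi_\tau q$. By uniqueness, it equals $d\Psi_\tau(q)[X(q)]$.

The flow of $X_\kappa$ is
$$\Phi_tq=(\Psi_{-\kappa(\kappa-\nu)t}\,q)\big(\cdot+(\kappa-\nu)t\big).$$
It preserves $\Omega$ and $\mu$, and

$$d\Phi_t(q)[X(q)]=X(\Phi_tq)\qquad(q\in\Omega). \tag{5.1}$$

Gronwall's inequality would bound the derivatives of $\Phi_t$ only exponentially in $\kappa^2t$. We now obtain a polynomial bound in a weak norm.

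Along an $H^\infty$ trajectory $\Psi_\tau q$, define unitary operators $U=U(\tau,q)$ on $L^2_+$ by
$$\partial_\tau U=iQ(\Psi_\tau q)U,\qquad U(0,q)=\mathrm{Id}.$$
They depend smoothly on $q$ in operator norm. By (3.1),

$$U^*R_\lambda(\Psi_\tau q)U=R_\lambda(q)\quad(\lambda\geq\nu),\qquad n(\Psi_\tau q)=U\,n(q). \tag{5.2}$$

Let $\Theta_\eta f=\Pi(e^{-i\eta x}f)$ be the left shift in frequency. We introduce the following objects.

- On $\mathbb T$, let $G=\Theta_{2\pi}$, $If=\int f$, $B=\kappa w(R_\kappa-R_{\kappa+2\pi})$ and $\Sigma=e^{i\tau B}G$.
- On $\mathbb R$, let $G$ be the generator of $(\Theta_\eta)_{\eta\geq0}$. Thus $\widehat{Gf}=\partial_\xi\hat f$, with domain $\{\hat f\in H^1(0,\infty)\}$. Let $If=(2\pi)^{-1/2}\hat f(0^+)$, $B=\kappa R_\kappa^2$ and $\Sigma=G+i\tau B$.

In both cases $B$ is bounded and self-adjoint. In $\Sigma$ it is evaluated at the initial point $q$.

**Lemma 7.** *The operators $U^{\pm1}$ preserve the domain of $G$. On this domain, $GU=U\Sigma$ and $IU=I$.*

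*Proof.* Put $Jf=I(T_{\bar W}f)$ and $R=R_\kappa$.

*The circle.* We have $[G,T_b]f=(If)\,G\Pi b$ and $GD=(D+2\pi)G$. Also $IRf=\langle f,R1\rangle=Jf/\kappa$. Hence
$$[G,T_WT_{\bar W}]f=(Jf)\,GW,\qquad GRf=R_{\kappa+2\pi}Gf+\kappa^{-1}(Jf)R_{\kappa+2\pi}Gq_+ .$$
Taking $f=1$ in the second identity gives $GW=wR_{\kappa+2\pi}Gq_+$. The rank-one terms in $[G,Q]$ therefore cancel, leaving $[G,Q]=BG$.

By (5.2) and the conservation of $w$,
$$\partial_\tau(U^*GU)=iB(q)\,U^*GU.$$
Thus $U^*GU=\Sigma$. Finally, $IQf=\langle f,Q1\rangle=0$, so $IU=I$.

*The line.* For $b\in H^\infty$ and $\xi>0$, the Fourier transform of $[\Theta_\eta,T_b]g$ is
$$(2\pi)^{-1/2}\int_0^\eta\hat b(\xi+\eta-\zeta)\hat g(\zeta)\,d\zeta .$$
So $\eta^{-1}[\Theta_\eta,T_b]g\to(Ig)\Pi b$ in $L^2$ as $\eta\to0^+$, whenever $\hat g$ has a limit at $0^+$.

Let $f$ be in the domain of $G$. It follows that $T_WT_{\bar W}f$ is in the domain too, with
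$$[G,T_WT_{\bar W}]f=(Jf)m,\qquad IT_WT_{\bar W}f=Jf.$$

For $g=Rf$ we have $(\xi+\kappa)\hat g=\hat f+\widehat{qg}$ on $\xi>0$, and $qg\in L^1$. Thus $\hat g$ is continuous up to $0$, and
$$\kappa Ig=If+(2\pi)^{-1}\langle f,m\rangle=Jf.$$
Differentiating $\Theta_\eta g=R_{\kappa+\eta}(\Theta_\eta f+[\Theta_\eta,T_q]g)$ at $\eta=0$ gives
$$GRf=RGf-R^2f+\kappa^{-1}(Jf)m.$$

Consequently $[G,Q]=B$ and $IQ=0$. In particular $Q$ is bounded for the graph norm of $G$, continuously in $\tau$, so $U^{\pm1}$ preserve the domain. By (5.2), $\partial_\tau(U^*GU)=iB(q)$. Also $\partial_\tau(IU)=0$. $\square$

**Proposition 8.** *Let $\mathcal N_t=n\circ\Phi_t$. For $q\in\Omega$ and real $h\in H^\infty$,*
$$\|d^2\mathcal N_t(q)[h,h]\|_{-5}\lesssim(1+\kappa|t|)^2\|h\|_\sigma^2 .$$

*Proof.* Normalize $\|h\|_\sigma=1$. Put $\tau=-\kappa(\kappa-\nu)t$ and $b=1+\kappa|t|$. A dot denotes the derivative at $y=0$ along $q+yh$, and $\|\cdot\|$ is the operator norm on $L^2_+$.

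By (2.3) and (2.4) with $p=-1/2$, the operators $R_\lambda,\dot R_\lambda,\ddot R_\lambda$ have norm $O(1/\lambda)$ for $\lambda\ge\nu$. Likewise $w,\dot w,\ddot w=O(1)$, and $n,\dot n,\ddot n$ are $O(1)$ in $L^2$. On the circle, $B=2\pi\kappa wR_\kappa R_{\kappa+2\pi}$. So in both geometries $B,\dot B,\ddot B$ have norm $O(1/\kappa)$. Using Duhamel's formula for the unitary group $e^{i\tau B}$ on the circle, we get
$$\|\dot\Sigma\|\lesssim b,\qquad\|\ddot\Sigma\|\lesssim b^2 .$$

We may differentiate the identities of Lemma 7. Indeed, for $f$ in the domain of $G$, both $Uf$ and $GUf=U\Sigma f$ are smooth in $y$, so $Uf$ is smooth in the graph norm. We obtain

$$G\dot U-\dot U\Sigma=U\dot\Sigma,\qquad G\ddot U-\ddot U\Sigma=2\dot U\dot\Sigma+U\ddot\Sigma,\qquad I\dot U=I\ddot U=0. \tag{5.3}$$

Let $P_N$ be the projection onto frequencies in $[0,N]$. Suppose that $\Gamma$ and $Z$ are bounded, that $\Gamma$ preserves the domain of $G$, and that $G\Gamma-\Gamma\Sigma=Z$ and $I\Gamma=0$. We claim that

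$$\|P_N\Gamma\|\le N\|P_NZ\|. \tag{5.4}$$

On the circle, iteration gives
$$\widehat{\Gamma f}(2\pi k)=IG^k\Gamma f=\sum_{j=0}^{k-1}\widehat{Z\Sigma^jf}\big(2\pi(k-1-j)\big).$$
On the line, take $f$ in the domain and set $\phi(\eta,\xi)=\widehat{\Gamma e^{\eta\Sigma}f}(\xi)$, where $e^{\eta\Sigma}=U^*\Theta_\eta U$. Then $(\partial_\xi-\partial_\eta)\phi=\widehat{Ze^{\eta\Sigma}f}$ and $\phi(\eta,0)=0$. Integrating along characteristics gives
$$\widehat{\Gamma f}(\xi)=\int_0^\xi\widehat{Ze^{\eta\Sigma}f}(\xi-\eta)\,d\eta .$$
The operators $\Sigma^j$ and $e^{\eta\Sigma}$ in these formulas are contractions. Minkowski's inequality proves (5.4).

Applying (5.4) to (5.3), we find $\|P_N\dot U\|\lesssim Nb$ and then $\|P_N\ddot U\|\lesssim N^2b^2$, for $N\ge1$. By (5.2), $d^2\mathcal N_t[h,h]$ is a translate of $\ddot Un+2\dot U\dot n+U\ddot n$. Hence
$$\|P_Nd^2\mathcal N_t[h,h]\|_0\lesssim N^2b^2.$$
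Summing over dyadic $N$ with weight $N^{-5}$ completes the proof. $\square$

## 6. Proof of Theorem 1 for $-1/2<s<0$

**Part (a).** This is (4.2) with $\kappa=\nu$, extended to $H^s$ data by (WP).

**Part (c).** It suffices to treat $r=\sigma$ and $q_0\in H^\infty$. On the circle, the transformation $q(t,x)\mapsto q(t,x-2ct)+c$ preserves (1.1) for every $\varepsilon$. We may therefore assume $\mu(q_0)=0$.

Fix $T>0$. Let $q(t)=S_\varepsilon(t)q_0$ and $v(t)=\Phi_{T-t}q(t)$. Then $v(t)\in\Omega$ and $\mu(v(t))=0$. By (5.1) and (1.2),
$$\frac d{dt}n(v)=dn(v)\big[(X-X_\kappa)(v)\big]+\varepsilon\,n(v)''-\varepsilon\,d^2\mathcal N_{T-t}(q)[q',q'].$$
Integrate over $[0,T]$, and use Lemma 6, Proposition 8 and (4.3):

$$\|n(S_\varepsilon(T)q_0)-n(\Phi_Tq_0)\|_{-5}\lesssim T\kappa^{-\theta}+\varepsilon T+(1+\kappa T)^2(\varepsilon T)^\theta. \tag{6.1}$$

This also holds for $\varepsilon=0$.

Write $q^\varepsilon=S_\varepsilon(T)q_0$ and $n^\varepsilon=n(q^\varepsilon)$. Use (6.1) for the viscosities $\varepsilon$ and $0$, with the same $\kappa=2\nu\varepsilon^{-\theta/3}$. The triangle inequality gives
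$$\|n^\varepsilon-n^0\|_{-5}\lesssim(1+T)^3\varepsilon^{\theta^2/3}.$$
By (2.4), $\|n^\varepsilon-n^0\|_{s+1}\lesssim1$. Interpolating with exponent $\theta/(s+6)\in[\theta/6,1/3]$ yields
$$\|n^\varepsilon-n^0\|_{\sigma+1}\lesssim(1+T)\,\varepsilon^{\theta^3/18}.$$

The equations defining $n^\varepsilon$ and $n^0$ imply
$$\Pi\big((1+n^0)(q^\varepsilon-q^0)\big)=(L_{q^\varepsilon}+\nu)(n^\varepsilon-n^0).$$
By (2.5) and (2.3), $\|q^\varepsilon-q^0\|_\sigma\lesssim\|n^\varepsilon-n^0\|_{\sigma+1}$. This proves (c).

**Part (b).** Choose $M\geq\sup_j\|q_j\|_s$. For any $f$,
$$\|f\|_s\lesssim\kappa^\theta\|f\|_\sigma+\|f\|_{s,\kappa}.$$
By (c) and (4.2), for every $\kappa\ge\nu$,
$$\limsup_{j\to\infty}\,\sup_{t\le T}\|S_{\varepsilon_j}(t)q_j-S_0(t)q_j\|_s\lesssim\|q_0\|_{s,\kappa}.$$
Since $s<0$, the right side tends to zero as $\kappa\to\infty$. Finally, $S_0q_j\to S_0q_0$ by (WP). $\square$

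## 7. Proof of Theorem 1 for $s\ge0$

The $L^2$ norm is nonincreasing under (1.1), and it is conserved when $\varepsilon=0$. For $s>0$ we construct a similar functional at the $H^s$ level.

Fix $s>0$ and $M\ge1$. Constants now depend only on $s$ and $M$. Write
$$s=k+\alpha,\quad k\in\mathbb Z_{\ge0},\quad0<\alpha\le1,\qquad s_1=k+\tfrac34\alpha<s.$$
Put $A_0=D+\nu$ and $A=A_0-T_q$. By Cauchy–Schwarz in frequency, for $0\le r<1/2$, $\lambda\ge0$ and $f\in H^r_+$,

$$\|(A_0+\lambda)^{-1}f\|_{L^\infty}\lesssim_r(\nu+\lambda)^{-1/2-r}\|f\|_r. \tag{7.1}$$

We can therefore fix $\nu=\nu(M)$ so that $\|T_q(A_0+\lambda)^{-1}\|\le1/2$ for all $\lambda\geq0$ and all *complex* $q$ with $\|q\|_0<2M$. Then $\|(A+\lambda)^{-1}\|\le2/(\nu+\lambda)$. We also take $\nu$ large enough that every such real $q$ lies in $\mathcal B_{-1/4,\nu}$.

**Lemma 9.** *There is a holomorphic map*
$$\mathcal R:\{q\in H^{s_1}(\mathbb K;\mathbb C):\|q\|_0<2M\}\to L^2_+$$
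*with $\|\mathcal R(q)\|_0\lesssim1+\|q\|_{s_1}$, such that $A^sq_+=A_0^sq_++\mathcal R(q)$ when $q\in H^\infty$ is real.*

*Proof.* Set

$$\mathcal R(q)=(A^\alpha-A_0^\alpha)A^kq_+-\sum_{j=0}^{k-1}A_0^{\alpha+k-1-j}T_qA^jq_+ . \tag{7.2}$$

Here $A^\alpha-A_0^\alpha$ means $-T_q$ if $\alpha=1$. If $\alpha<1$, it means
$$-\frac{\sin\pi\alpha}\pi\int_0^\infty\lambda^\alpha(A+\lambda)^{-1}T_q(A_0+\lambda)^{-1}\,d\lambda .$$
For real $q\in H^\infty$ this agrees with the functional calculus, and the stated identity follows by telescoping.

By (7.1) with $r=\alpha/2$, the integral converges uniformly in $q$, as an operator from $H_+^{\alpha/2}$ to $L^2_+$. For $\alpha=1$ we use $H^{3/4}\subset L^\infty$. In both cases $A^\alpha-A_0^\alpha:H_+^{3\alpha/4}\to L^2_+$ is uniformly bounded and holomorphic in $q$. This settles the case $k=0$.

For $k\ge1$, let $\Lambda=\nu+\|q\|_{s_1}^{1/s_1}$, so that $\|q\|_{s_1,\Lambda}\lesssim\Lambda^{s_1}$. By (2.1),
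$$\|T_qf\|_{r,\Lambda}\lesssim\Lambda^{1/2}\|f\|_{r,\Lambda}\qquad(0\le r\le s_1).$$
By induction, $\|A^jq_+\|_{s_1-j,\Lambda}\lesssim\Lambda^{s_1}$ for $0\le j\le k$. The first term of (7.2) is thus $O(\Lambda^{s_1})$ in $L^2$.

Each term of the sum is $O(\Lambda^{s_1+1/2})$ in the norm $\|\cdot\|_{1-\alpha/4,\Lambda}$, and hence $O(\Lambda^{s_1})$ in $L^2$. These terms and $A^kq_+\in H_+^{3\alpha/4}$ are continuous polynomials in $q$, so $\mathcal R$ is holomorphic. $\square$

For real $q\in H^s$ with $\|q\|_0<2M$, define
$$g(q)=A_0^sq_++\mathcal R(q),\qquad E(q)=\|g(q)\|_0^2 .$$
The functional $E$ is smooth and translation invariant. Since $\|q\|_{s_1}\lesssim\|q\|_s^{s_1/s}$,

$$1+E(q)\approx1+\|q\|_s^2. \tag{7.3}$$

**Lemma 10.** *Solutions of (1.1) with $q_0\in H^\infty$ and $\|q_0\|_0\le M$ satisfy*
$$\frac d{dt}E(q)\le\varepsilon\big(C-cE(q)\big).$$

*Proof.* The number $E(q)$ is the moment of order $2s$ of the spectral measure of $A$ associated with $q_+$. The Stieltjes transform of this measure is $\lambda\mapsto\beta_{\nu+\lambda}(q)$, which BO conserves by Lemma 4. Hence BO conserves $E$, and $dE[X]=0$. By (1.2),
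$$\frac d{dt}E=-2\varepsilon\big\|A_0^sq_+'+d\mathcal R[q']\big\|_0^2-2\varepsilon\operatorname{Re}\big\langle g,d^2\mathcal R[q',q']\big\rangle .$$

Now define $\Lambda$ by $\Lambda^{s+1}=1+\|q\|_{s+1}$. By interpolation, $\|q\|_r\lesssim\Lambda^r$ for $0\le r\le s+1$. For complex $\zeta$ with $|\zeta|\le c/\Lambda$, the function $q+\zeta q'$ lies in the domain of $\mathcal R$, and $\|\mathcal R(q+\zeta q')\|_0\lesssim\Lambda^{s_1}$. Cauchy's estimates give
$$\|d\mathcal R[q']\|_0\lesssim\Lambda^{s_1+1},\qquad\|d^2\mathcal R[q',q']\|_0\lesssim\Lambda^{s_1+2}.$$
Moreover $\|g\|_0\lesssim\Lambda^s$ and $\|A_0^sq_+'\|_0^2\ge c\Lambda^{2s+2}-C$. Therefore
$$\frac d{dt}E\le\varepsilon\big(-c\Lambda^{2s+2}+C\Lambda^{s+s_1+2}\big).$$
The lemma follows because $s_1<s$ and $E\lesssim\Lambda^{2s}$. $\square$

By (WP) and the continuity of $E$, every $q_0\in H^s$ with $\|q_0\|_0\le M$ satisfies

$$E(S_\varepsilon(t)q_0)\le E(q_0)+C\min(1,\varepsilon t), \tag{7.4}$$

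and $E$ is conserved when $\varepsilon=0$. For $s=0$, take $g(q)=q$ and $E(q)=\|q\|_0^2$; then (7.3) and (7.4) still hold.

**Parts (a) and (c).** Part (a) follows from (7.3) and (7.4). Section 6, applied with the exponents $-1/3<-1/4$, gives (c) in $H^{-1/3}$. Interpolation with (a) gives it for every $r<s$.

**Part (b).** Since $S_0q_0$ is continuous in time, it suffices to show that, whenever $t_j\to t$ in $[0,T]$,
$$f_j:=S_{\varepsilon_j}(t_j)q_j\longrightarrow f:=S_0(t)q_0\quad\text{in }H^s.$$
By (a), (c) and (WP), $f_j\to f$ weakly in $H^s$ and strongly in $H^r$ for $r<s$. When $s>0$, this implies $\mathcal R(f_j)\to\mathcal R(f)$ in $L^2$. So $g(f_j)\rightharpoonup g(f)$ in $L^2$.

By (7.4),
$$\limsup_j\|g(f_j)\|_0^2\le\lim_jE(q_j)=E(q_0)=\|g(f)\|_0^2 .$$
Hence $g(f_j)\to g(f)$ strongly. For $s=0$ this is the claim. For $s>0$ it gives $A_0^s\Pi(f_j-f)\to0$ in $L^2$, and the claim follows because $f_j-f$ is real. This completes the proof of Theorem 1. $\square$

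## 8. Proof of Theorem 2

It is enough to find $q_j\in H^\infty$, convergent in $H^s$, such that $S_0q_j$ does not converge in $C([0,1];H^s)$. Theorem 1 then provides $0<\varepsilon_j\le1/j$ for which $S_{\varepsilon_j}q_j$ is within $1/j$ of $S_0q_j$ in $C([0,1];L^2)$.

**The circle.** By [GKT, Theorem 2], there are smooth data tending to $0$ in $H^{-1/2}(\mathbb T)$ for which the first Fourier coefficient of the BO solution does not tend pointwise to $0$ on any time interval of positive length. Interlace this sequence with the zero sequence.

**The line, $s<-1/2$.** This is the classical soliton example; see [KLV, §1]. The profiles $\varphi_c(x)=2c/(1+c^2x^2)$ converge to $2\pi\delta_0$ in $H^s$ as $c\to\infty$. The solutions are $\varphi_c(x-ct)$. At $t=1$ they tend weakly to zero, but their norms do not.

**The line, $s=-1/2$.** We use soliton resolution [GGM, Theorem 1.1 and Corollary 2.2], in the following form. Suppose that $q_0$ is real and Schwartz, and that $L_{q_0}$ is not nonnegative. Then, as $t\to\infty$, the BO solution is the sum of a nonempty finite family of solitons with distinct speeds, a free wave $e^{t\partial_x|D|}q_\infty$ with $q_\infty\in H^1$, and a remainder tending to zero in $H^1$.

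Let $\chi_N$ be smooth and even, with $0\le\chi_N\le1$, equal to $1$ on $1\le|\xi|\le N$, and supported in $1/2\le|\xi|\le2N$. Define
$$\widehat{p_N}=(\log N)^{-3/4}\chi_N,\qquad \hat f(\xi)=\xi^{-1}\mathbf 1_{[1,N]}(\xi).$$
Then $\|p_N\|_{\dot H^{-1/2}}\lesssim(\log N)^{-1/4}$ and $\langle Df,f\rangle=\log N$. For large $N$,
$$\int p_N|f|^2\gtrsim(\log N)^{-3/4}\iint_{[1,N]^2,\ |\xi-\eta|\ge1}\frac{d\xi\,d\eta}{\xi\eta}\gtrsim(\log N)^{5/4}.$$
So $\langle L_{p_N}f,f\rangle<0$ for large $N$.

Let $p(t)=S_0(t)p_N$. The free wave tends to zero in $L^\infty$. Hence, for some $c>0$, the function $p(t,\cdot+ct)$ converges weakly in $L^2$ to a translate of $\varphi_c$. Since $\int\varphi_c\ne0$, we have $\varphi_c\notin\dot H^{-1/2}$. By weak lower semicontinuity, there is $t_N>0$ with $\|p(t_N)\|_{\dot H^{-1/2}}>N$.

The rescaled BO solution $p^\ell(t,x)=\ell p(\ell^2t,\ell x)$ satisfies
$$\|p^\ell(t/\ell^2)\|^2_{-1/2}=\int\frac{|\hat p(t,\xi)|^2}{|\xi|+1/\ell}\,d\xi\ \nearrow\ \|p(t)\|^2_{\dot H^{-1/2}}\qquad(\ell\to\infty).$$
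Choose $\ell=\ell_N$ so large that $t_N/\ell^2\le1$ and $\|p^\ell(t_N/\ell^2)\|_{-1/2}>N$. The data $p^{\ell_N}(0)$ tend to zero in $H^{-1/2}$, while the solutions are unbounded in $C([0,1];H^{-1/2})$. $\square$

## References

[CFLOP] A. Chapouto, J. Forlano, G. Li, T. Oh, D. Pilod, *Intermediate long wave equation in negative Sobolev spaces*, arXiv:2311.08142.

[CGH] M. Chen, B. Guo, L. Han, *Uniform local well-posedness and inviscid limit for the Benjamin–Ono–Burgers equation*, arXiv:1903.03291.

[G] P. Gérard, *An explicit formula for the Benjamin–Ono equation*, Tunisian J. Math. 5 (2023), 593–603.

[GGM] L. Gassot, P. Gérard, P. D. Miller, *A proof of the soliton resolution conjecture for the Benjamin–Ono equation*, arXiv:2601.10488.

[GKT] P. Gérard, T. Kappeler, P. Topalov, *Sharp well-posedness results of the Benjamin–Ono equation in $H^s(\mathbb T,\mathbb R)$ and qualitative properties of its solutions*, Acta Math. 231 (2023); arXiv:2004.04857.

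[GL] L. Gassot, T. Laurens, *Global well-posedness for the ILW equation in $H^s(\mathbb T)$ for $s>-\frac12$*, arXiv:2506.05149.

[GPWW] Z. Guo, L. Peng, B. Wang, Y. Wang, *Uniform well-posedness and inviscid limit for the Benjamin–Ono–Burgers equation*, Adv. Math. 228 (2011), 647–677.

[KLV] R. Killip, T. Laurens, M. Vişan, *Sharp well-posedness for the Benjamin–Ono equation*, Invent. Math. 236 (2024); arXiv:2304.00124.

[M] L. Molinet, *A note on the inviscid limit of the Benjamin–Ono–Burgers equation in the energy space*, Proc. Amer. Math. Soc. 141 (2013), 2793–2798.

[O] M. Otani, *Bilinear estimates with applications to the generalized Benjamin–Ono–Burgers equations*, Differential Integral Equations 18 (2005).

[T] B. Talbut, *Low regularity conservation laws for the Benjamin–Ono equation*, Math. Res. Lett. 28 (2021).
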